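\documentclass{amsart}
\usepackage{amssymb,stmaryrd}
\newcommand{\dt}{\partial_t}
\newcommand{\dx}{\partial_x}
\newcommand{\eps}{\varepsilon}
\newcommand{\jump}[1]{\llbracket#1\rrbracket}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\VV}{{\mathbb V}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Boussinesq waves and a partially immersed obstacle]{A Short Proof of Large Time Existence for Boussinesq Waves Around a Partially Immersed Obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\begin{center}{\bf Abstract}\end{center}
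We give a short proof of the theorem of Bresch, Lannes and M\'etivier on the large time well-posedness, for compatible data, of a Boussinesq system in the presence of a fixed obstacle. It rests on three energy identities and one interpolation inequality. It needs no expansion of the dispersive boundary layer and no analysis of the fast oscillations in time. The result is also stronger. Uniform bounds on the data are required in $H^2$ rather than $H^6$, only the first order compatibility condition is used, and the existence time is of order $1/\eps$ rather than $1/(\eps+\delta^2)$, where $\eps$ and $\delta$ measure nonlinearity and dispersion.

\bigskip
\noindent{\bf Keywords:} Wave-structure interaction, Boussinesq system, Transmission problem, Large time existence, Compatibility conditions.
\end{small}

\section{Introduction}

\subsection{General setting}

In the approach to floating structures introduced in \cite{L17}, a partially immersed body acts as a constraint on the surface of the water. For a fixed obstacle with vertical walls at $x=\pm R$ and waves in the Boussinesq regime, Bresch, Lannes and M\'etivier \cite{BLM} reduced the problem to the system
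\begin{equation}\label{sys}
\begin{cases}
\dt\zeta+\dx q=0,\\
(1-\delta^2\dx^2)\dt q+\eps\dx(q^2)+h\dx\zeta=0
\end{cases}
\quad\mbox{on }\ \cE=(-\infty,-R)\cup(R,\infty),
\end{equation}
the two half-lines being coupled by
\begin{equation}\label{trans}
\jump{q}=0,\qquad
-\delta^2\frac{d}{dt}\jump{\dx q}+\jump{\zeta+\tfrac{\eps}{2}\zeta^2}=-\alpha\frac{d}{dt}\av{q}.
\end{equation}
Here $\zeta$ is the surface elevation, $h=1+\eps\zeta$ the depth and $q$ the discharge. The symbols $\jump{\cdot}$ and $\av{\cdot}$ denote the jump and the average across the obstacle, whose shape determines the constant $\alpha>0$. The parameters are $\eps\in[0,1]$ and $\delta\in(0,1]$.

On the whole line, solutions of Boussinesq systems are known to exist for times of order $1/\eps$ \cite{SX,Bu}. With a boundary, local solutions can be built from the smoothing effect of $(1-\delta^2\dx^2)^{-1}$ \cite{LW,LR,BCM}, but the time obtained in this way depends on $\delta$. Uniform energy estimates for a freely floating object are derived in \cite{BL}. The main theorem of \cite{BLM} solves \eqref{sys}--\eqref{trans} up to a time of order $1/(\eps+\delta^2)$ for compatible data, and we know of no other proof of it.

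The proof in \cite{BLM} has three parts. An expansion of the boundary layer bounds six or more time derivatives at $t=0$. These bounds are propagated with the help of space-time Gagliardo--Nirenberg inequalities. Finally, the $x$-derivative of the elevation is recovered from an oscillator equation of frequency $1/\delta$ forced by $\dt q$. This last step costs four time derivatives, which is why the first two have to be carried out at high order.

Two observations make this loss disappear. First, the work of the force $\dt q$ need not be estimated. Once it is integrated over $\cE$, the transmission conditions turn it into the time derivative of a positive quantity, up to a term of order $\eps$. This gives an $H^1$ energy identity. Second, this $H^1$ energy and the energy of the second time derivative together control $\dt(\zeta,q)$ in $L^\infty$, uniformly in $\delta$. The estimates therefore close at order two.

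Several ingredients are taken from \cite{BLM}: the unknown $\theta$ defined below, the conserved energy and its time-differentiated version, the idea that compatibility conditions should be inequalities, and the reduction to an ODE (which goes back to \cite{BBM} for equations of this type). Writing the dispersive boundary term as $\delta^2\dt^2\zeta$ is also a known device, see for instance \cite{BCM}. No result of these papers is used in the proofs.

\subsection{Organization of the paper}

Section \ref{Smain} contains the local theory and the statement of the result. Two hypotheses in the printed statement of \cite[Theorem 3.1]{BLM} differ from those that its proof requires. We work with the latter, and Remarks \ref{Rdepth} and \ref{Rcc} say exactly what is and is not covered. The initial data are studied in Section \ref{Sdata}, the time derivatives in Section \ref{Stime} and the $x$-derivative in Section \ref{Sspace}. Section \ref{Sfinal} concludes. All references to \cite{BLM} are to its arXiv version.

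\subsection{Notations}

\noindent - We set $\jump{u}=u(R)-u(-R)$ and $\av{u}=\frac12(u(R)+u(-R))$. Integrals in $x$ are over $\cE$, so that for $u,w\in H^1(\cE)$,
\begin{equation}\label{ibp}
\int u\,\dx w+\int w\,\dx u=-\jump{uw}=-\jump{u}\av{w}-\av{u}\jump{w}.
\end{equation}
- We write $\HH^n=H^{n+1}(\cE)\times H^{n+2}(\cE)$. The norms of $L^2(\cE)$ and $L^\infty(\cE)$ are $\|\cdot\|$ and $\|\cdot\|_\infty$, and $\|u\|_{H^1_\delta}=\|u\|+\delta\|\dx u\|$.

\noindent - We use the classical inequalities
\begin{equation}\label{sob}
\|u\|_\infty^2\le2\|u\|\,\|\dx u\|\le\|u\|_{H^1}^2,
\qquad \|u^2\|_{H^k}\le C_k\|u\|_\infty\|u\|_{H^k}.
\end{equation}
We also use that $H^k(\cE)$, $k\ge1$, is an algebra on which smooth functions vanishing at $0$ act smoothly by composition.

\noindent - For a function of time, $u_j=\dt^ju$ and $u_j^{\rm in}=u_j|_{t=0}$.

\noindent - Constants may depend on upper bounds for $\alpha$ and $1/\alpha$. Unless otherwise stated, they are independent of $\eps$ and $\delta$.

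\section{The main result and the strategy of the proof}\label{Smain}

\subsection{Choice of the unknowns}

Let
$$
\theta=\zeta+\tfrac\eps2\zeta^2,\qquad F=\theta+\eps q^2 .
$$
When $h>0$, one has $h=\sqrt{1+2\eps\theta}$ and $\zeta=2\theta/(1+h)$. The problem then takes the form studied in \cite{BLM},
\begin{equation}\label{systheta}
\begin{cases}
h^{-1}\dt\theta+\dx q=0,\qquad (1-\delta^2\dx^2)\dt q+\dx(\theta+\eps q^2)=0\quad\mbox{on }\cE,\\[2pt]
\jump{q}=0,\qquad -\delta^2\dt\jump{\dx q}+\jump{\theta}=-\alpha\,\dt\av{q},
\end{cases}
\end{equation}
where $h^{-1}$ is the coefficient denoted there by $1+\eps c'(\theta)$. Solutions of \eqref{systheta} are understood to satisfy $\inf(1+2\eps\theta)>0$. The map $\zeta\mapsto\theta$ is a smooth diffeomorphism between the open subsets $\{\inf h>0\}$ and $\{\inf(1+2\eps\theta)>0\}$ of $H^{n+1}(\cE)$. Thus the solutions of \eqref{systheta} in $C^1([0,T];\HH^n)$ correspond exactly to those of \eqref{sys}--\eqref{trans} with $\inf h>0$.

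\subsection{A variational reduction to an ODE}

We equip $\VV=\{w\in H^1(\cE):\jump{w}=0\}$ with the scalar product
$$
(v,w)_\delta=\int\big(vw+\delta^2\dx v\,\dx w\big)+\alpha\av{v}\av{w},
\qquad |v|_\delta^2=(v,v)_\delta.
$$
For $f\in H^1(\cE)$, the Riesz theorem defines $\cK f\in\VV$ by
\begin{equation}\label{defK}
(\cK f,w)_\delta=\int f\,\dx w\qquad\mbox{for all }w\in\VV.
\end{equation}

\begin{lemma}\label{LK}
The function $v=\cK f$ is the unique solution in $H^2(\cE)$ of
\begin{equation}\label{strong}
v-\delta^2\dx^2v+\dx f=0,\qquad\jump{v}=0,\qquad
\alpha\av{v}=\delta^2\jump{\dx v}-\jump{f}.
\end{equation}
For fixed $\delta$ and $k\ge1$, $\cK$ is bounded from $H^k$ to $H^{k+1}$. Moreover,
\begin{equation}\label{Kbounds}
\delta|\cK f|_\delta\le\|f\|,\qquad|\cK f|_\delta\le C\|f\|_{H^1}.
\end{equation}
\end{lemma}

\begin{proof}
Taking $w\in C_c^\infty(\cE)$ in \eqref{defK} gives $\delta^2\dx^2v=v+\dx f$. Hence $v\in H^2$, and the mapping property follows by induction on $k$. For any $v\in H^2\cap\VV$ and $w\in\VV$, \eqref{ibp} gives
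$$
(v,w)_\delta-\int f\,\dx w=\int(v-\delta^2\dx^2v+\dx f)w
+\big(\alpha\av{v}+\jump{f-\delta^2\dx v}\big)\av{w},
$$
so that \eqref{defK} and \eqref{strong} are equivalent. Both bounds in \eqref{Kbounds} follow from the Cauchy--Schwarz inequality and \eqref{sob}, since
$|v|_\delta^2=\int f\,\dx v=-\int v\,\dx f-\jump{f}\av{v}$.
\end{proof}

If $\jump{q}=0$, then $\jump{F}=\jump{\theta}$. By the lemma, \eqref{sys}--\eqref{trans} is therefore equivalent to the ODE
\begin{equation}\label{ode}
\dt\zeta=-\dx q,\qquad\dt q=\cK F
\end{equation}
in the closed subspace $\{\jump{q}=0\}$ of $\HH^n$.

\begin{proposition}\label{Plocal}
Let $n\ge0$ and $(\zeta^{\rm in},q^{\rm in})\in\HH^n$ with $\jump{q^{\rm in}}=0$. Then \eqref{ode} has a unique maximal solution in $C^1([0,T^*);\HH^n)$, which is $C^\infty$ in time. If $T^*<\infty$, then $\|(\zeta,q)\|_\infty$ is unbounded on $[0,T^*)$.
\end{proposition}

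\begin{proof}
The right-hand side of \eqref{ode} is a continuous polynomial map of the subspace into itself, so the Cauchy--Lipschitz theorem applies. By \eqref{sob}, its norm is at most $C_{n,\delta}(1+\|(\zeta,q)\|_\infty)\|(\zeta,q)\|_{\HH^n}$. Suppose that $T^*<\infty$ and that $\|(\zeta,q)\|_\infty$ is bounded. By Gronwall's lemma, the solution and its time derivative are bounded in $\HH^n$. The solution then has a limit at $T^*$ and can be continued, a contradiction.
\end{proof}

All the $q_j$ belong to $\VV$, and differentiation in time gives
\begin{gather}
\zeta_{j+1}=-\dx q_j,\qquad q_{j+1}=\cK F_j,\label{odej}\\
F_1=h\zeta_1+2\eps qq_1,\qquad
\theta_2=h\zeta_2+\eps\zeta_1^2,\qquad
\theta_3=h\zeta_3+3\eps\zeta_1\zeta_2.\label{chain}
\end{gather}

\subsection{Compatibility conditions}

For $f\in H^2(\cE)$, let
$$
\beta(f)=\big|\jump{\dx f}\big|+\big|\alpha\av{\dx f}-\jump{f}\big|.
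$$
When $\delta=0$ one has $\dt q=-\dx F$, so that $\beta(F^{\rm in})=0$ is the first order compatibility condition of the hyperbolic problem. We only need it to hold up to an error $O(\delta^{1/2})$.

Let us compare this with \cite{BLM}, where the data satisfy
\begin{equation}\label{H0}
\jump{q^{\rm in}}=0,\qquad\|\theta^{\rm in}\|_{H^{n+1}}\le M,\qquad
\|(q^{\rm in},\delta\dx q^{\rm in})\|_{H^{n+1}}\le M.
\end{equation}
Compatibility enters the proof of \cite[Theorem 3.1]{BLM} through uniform bounds on $(\theta_j^{\rm in},q_j^{\rm in},\delta\dx q_j^{\rm in})$ in $H^{n+1-j}$ for $j\le n+1$, see \cite[Proposition 3.3]{BLM}. Up to renaming the constant, these bounds include
\begin{equation}\label{C1}
\|(q_1^{\rm in},\delta\dx q_1^{\rm in})\|_{H^1}\le M,
\qquad\mbox{where } q_1^{\rm in}=\cK F^{\rm in}.
\end{equation}
In \cite[Corollary 3.1]{BLM}, compatibility is expressed by $n$ pairs of local inequalities. The first pair is
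\begin{equation}\label{C2}
\big|\jump{\widehat q_{1,0}}\big|\le M\delta^{n-1/2},\qquad
\big|\alpha\av{\widehat q_{1,0}}+\jump{\theta^{\rm in}}-\delta^2\jump{\widehat q_{1,1}}\big|\le M\delta^{n-1/2},
\end{equation}
where $\widehat q_{1,k}=-\sum_{0\le2l<n-k}\delta^{2l}\dx^{2l+k+1}F^{\rm in}$. The following proposition is proved in Section \ref{Sdata}.

\begin{proposition}\label{Pcc}
Let $n\ge1$ and assume \eqref{H0}. Each of the conditions \eqref{C1} and \eqref{C2} implies $\beta(F^{\rm in})\le C(n,M)\,\delta^{1/2}$.
\end{proposition}

\subsection{The main theorem}

We state the result for all data, and let the defect of compatibility appear in the existence time.

\begin{theorem}\label{Tmain}
For every $M\ge1$ there are $\tau>0$ and $C>0$ with the following property. Let $n\ge1$, $\eps\in[0,1]$, $\delta\in(0,1]$, and let $(\theta^{\rm in},q^{\rm in})\in\HH^n$ satisfy
\begin{equation}\label{H}
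\jump{q^{\rm in}}=0,\qquad\|\theta^{\rm in}\|_{H^2}\le M,\qquad
\|q^{\rm in}\|_{H^2}\le M,\qquad h^{\rm in}\ge M^{-1}.
\end{equation}
Then \eqref{systheta} has a unique solution $(\theta,q)\in C^1([0,T];\HH^n)$ with these data, where
$$
T=\frac{\tau}{\eps\Lambda},\qquad\Lambda=1+\delta^{-1/2}\beta(F^{\rm in})
$$
(the solution is global if $\eps=0$). On this time interval,
\begin{equation}\label{unif}
h\ge\frac1{2M},\qquad\|(\zeta,q)\|_{H^1}\le C,\qquad
\|\dt(\zeta,q)\|_\infty^2+\|\dt^2(\zeta,q)\|\le C\Lambda.
\end{equation}
\end{theorem}

By Proposition \ref{Pcc}, $\Lambda$ is bounded for compatible data. This gives the following statement. For $n\ge5$, it is the existence result established in \cite[Theorem 3.1 and Corollary 3.1]{BLM}, with fewer compatibility conditions and a longer time.

\begin{corollary}\label{Cmain}
For $n\ge1$ and $M\ge1$ there is $\tau>0$ with the following property. Let $\eps\in[0,1]$ and $\delta\in(0,1]$. Let $(\theta^{\rm in},q^{\rm in})\in\HH^n$ satisfy \eqref{H0}, the bounds $M^{-1}\le1/h^{\rm in}\le M$, and either \eqref{C1} or \eqref{C2}. Then \eqref{systheta} has a unique solution in $C^1([0,T];\HH^n)$ with $T=\tau/\eps$, and a fortiori with $T=\tau/(\eps+\delta^2)$.
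\end{corollary}

\begin{remark}\label{Rdepth}
The bound $1/h^{\rm in}\le M$ is omitted from the statement of \cite[Theorem 3.1]{BLM}, but it is assumed in its proof \cite[(7.1)]{BLM}, and it is necessary. Indeed, take $\eps=\delta=1$ and $\phi,q^{\rm in}\in C_c^\infty(\cE)$, with $0\le\phi\le1$ and $\phi(x_0)=\dx q^{\rm in}(x_0)=1$. Let $\zeta^{\rm in}=-s\phi$. For $s=1$, the solution of \eqref{ode} has $h(0,x_0)=0$ and $\dt h(0,x_0)=-1$. By continuous dependence, the depth vanishes at a time that tends to $0$ as $s\uparrow1$, although all the other hypotheses hold uniformly.
\end{remark}

\begin{remark}\label{Rcc}
The compatibility conditions printed in \cite[Theorem 3.1]{BLM} require the quantities $\jump{q_{j+1}^{\rm in}}$ and
$\alpha\av{q_{j+1}^{\rm in}}+\jump{\theta_j^{\rm in}}-\delta^2\jump{\dx q_{j+1}^{\rm in}}$ to be small. Taken literally, these quantities vanish for all data, by \eqref{odej} and \eqref{strong}. They cannot then imply the bounds of \cite[Proposition 3.3]{BLM}: for $\eps=0$, $q^{\rm in}=0$ and $\theta^{\rm in}=e^{-|x|}$, Proposition \ref{Pcc} shows that \eqref{C1} fails as $\delta\to0$. The argument of \cite{BLM} thus proves the theorem for the data that do satisfy those bounds, and Corollary \ref{Cmain} covers all such data.

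Whether the time $1/(\eps+\delta^2)$ is always reached \emph{without any} compatibility condition is settled neither there nor here. In that case Theorem \ref{Tmain} gives a time of order $\delta^{1/2}/\eps$, which suffices when $\eps=O(\delta^{5/2})$.
\end{remark}

\subsection{Outline of the proof}

We use the three energies
\begin{align*}
E_0&=\int\frac{2+h}{3}\,\zeta^2+|q|_\delta^2,\\
E_1&=\int\Big(h(\dx\zeta)^2+(\dx q)^2+\delta^2(\dx^2q)^2\Big)
+\frac1\alpha\Big(\jump{\zeta}^2+\delta^2\jump{\dx q}^2\Big),\\
E_2&=\int\frac{\theta_2^2}{h}+|q_2|_\delta^2.
\end{align*}
Compatibility is needed only to bound $E_2$ at $t=0$. The energy $E_0$ is conserved, and the other two vary at a rate $O(\eps)$ as long as $\zeta_1$ and $q_1$ are bounded in $L^\infty$. This bound follows in turn from the three energies, and a continuity argument concludes. No uniform estimate of higher order is needed, because Proposition \ref{Plocal} propagates the $\HH^n$ regularity.

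\section{Compatible initial data}\label{Sdata}

\subsection{A first order estimate for $\cK$}

The next lemma is all that we need to know about the boundary layer.

\begin{lemma}\label{Llayer}
Let $f\in H^2(\cE)$, $v=\cK f$ and $D=(\|\dx v\|^2+\delta^2\|\dx^2v\|^2)^{1/2}$. Then
$$
D\le\|\dx^2f\|+C\delta^{-1/2}\beta(f)
\qquad\mbox{and}\qquad
\beta(f)\le C\delta^{1/2}\big(D+\|\dx^2f\|\big).
$$
\end{lemma}

\begin{proof}
By \eqref{sob}, $\|\dx v\|_\infty\le\delta^{-1/2}D$. Let $g=v+\dx f$. The three relations in \eqref{strong} read
\begin{equation}\label{g}
g=\delta^2\dx^2v,\qquad\jump{g}=\jump{\dx f},\qquad
\alpha\av{g}=\delta^2\jump{\dx v}+\big(\alpha\av{\dx f}-\jump{f}\big).
\end{equation}
We integrate by parts in $\delta^2\|\dx^2v\|^2=\int g\,\dx^2v$ and obtain
$$
D^2=-\int\dx^2f\,\dx v-\jump{g}\av{\dx v}-\av{g}\jump{\dx v}.
$$
Inserting \eqref{g} and dropping the term $-\delta^2\jump{\dx v}^2/\alpha\le0$, we get
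$$
D^2\le\|\dx^2f\|\,D+C\beta(f)\|\dx v\|_\infty,
$$
which gives the first inequality.

For the second one, note that $\|g\|\le\delta D$ and $\|\dx g\|\le D+\|\dx^2f\|$. Hence $\|g\|_\infty\le(2\delta)^{1/2}(D+\|\dx^2f\|)$. It remains to observe that $\beta(f)\le C(\|g\|_\infty+\delta^2\|\dx v\|_\infty)$ by \eqref{g}.
\end{proof}

\subsection{Proof of Proposition \ref{Pcc}}

By \eqref{H0}, $\|F^{\rm in}\|_{H^{n+1}}\le C(n,M)$. Under \eqref{C1}, the claim is the second inequality of Lemma \ref{Llayer} with $f=F^{\rm in}$.

Assume now \eqref{C2}. The derivatives of $F^{\rm in}$ of order at most $n$ are bounded, so $\widehat q_{1,0}=-\dx F^{\rm in}+O(\delta^2)$ and $\widehat q_{1,1}=O(1)$ at $x=\pm R$. Since $\jump{\theta^{\rm in}}=\jump{F^{\rm in}}$, we get $\beta(F^{\rm in})=O(\delta^2+\delta^{n-1/2})=O(\delta^{1/2})$.\qed

\subsection{The initial energies}

\begin{proposition}\label{Pinit}
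Under \eqref{H}, one has $(E_0+E_1)(0)\le C(M)$ and $E_2(0)\le C(M)\Lambda^2$.
\end{proposition}

\begin{proof}
All functions are taken at $t=0$, and $C=C(M)$. Since $\zeta=2\theta/(1+h)$ and $\dx\zeta=\dx\theta/h$, we have $\|\zeta\|_{H^1}+\|h\|_\infty\le C$. Together with $\|q\|_{H^2}\le M$, this bounds $E_0+E_1$.

Next, $\|\zeta_1\|_{H^1}=\|\dx q\|_{H^1}\le C$ and $\|F\|_{H^2}\le C$. Applying \eqref{Kbounds} and Lemma \ref{Llayer} to $q_1=\cK F$ gives $\|q_1\|_{H^1}\le C\Lambda$. By \eqref{chain} and $\zeta_2=-\dx q_1$, it follows that $\|\theta_2\|+\|F_1\|_{H^1}\le C\Lambda$. Finally, $|q_2|_\delta=|\cK F_1|_\delta\le C\Lambda$ by \eqref{Kbounds}.
\end{proof}

\section{Energy identities for the time derivatives}\label{Stime}

In this section and the next, $(\zeta,q)$ is a solution given by Proposition \ref{Plocal}, on a time interval where $\inf h>0$. It is smooth in time with values in $H^1\times H^2$, which justifies all the computations.

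\begin{proposition}\label{Ptime}
The energy $E_0$ is constant, and
\begin{equation}\label{dE2}
\frac{dE_2}{dt}=\eps\int\Big(\frac{6\zeta_1\zeta_2\theta_2}{h}-\frac{\zeta_1\theta_2^2}{h^2}
+2\zeta_1q_2^2+8q_1\zeta_2q_2\Big).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{odej} and \eqref{defK} with $w=q_j$,
\begin{equation}\label{dq}
\frac{d}{dt}|q_j|_\delta^2=2\int F_j\,\dx q_j
=-2\int\theta_j\zeta_{j+1}+2\eps\int\dt^j(q^2)\,\dx q_j.
\end{equation}
For $j=0$, the last integral equals $-\frac13\jump{q^3}=0$, and $2\theta\zeta_1=\dt(\frac{2+h}{3}\zeta^2)$. Hence $E_0$ is constant.

Let now $j=2$. Since $q$, $q_1$ and $q_2$ have no jump, integration by parts produces no boundary term, and
$$
2\int\dt^2(q^2)\,\dx q_2=4\int(qq_2+q_1^2)\,\dx q_2=\int\big(2\zeta_1q_2^2+8q_1\zeta_2q_2\big).
$$
On the other hand, \eqref{chain} and $\dt h=\eps\zeta_1$ give
$$
\dt\Big(\frac{\theta_2^2}{h}\Big)=2\theta_2\zeta_3
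+\eps\Big(\frac{6\zeta_1\zeta_2\theta_2}{h}-\frac{\zeta_1\theta_2^2}{h^2}\Big).
$$
Integrating this identity and adding it to \eqref{dq} yields \eqref{dE2}.
\end{proof}

\section{Control of the $x$-derivative}\label{Sspace}

\subsection{An $H^1$ energy identity}

The transmission conditions cannot be differentiated in $x$. They nevertheless turn the linear boundary term of the $H^1$ estimate into an exact time derivative.

\begin{proposition}\label{Pspace}
One has
\begin{equation}\label{dE1}
\frac{dE_1}{dt}=\eps\int\zeta_1\big((\dx\zeta)^2+2\zeta_1^2\big)
-2\eps\av{q}\jump{\zeta_1^2}-\frac\eps\alpha\jump{\zeta^2}\jump{\zeta_1}.
\end{equation}
\end{proposition}

\begin{proof}
We multiply the second equation of \eqref{sys} by $-\dx^2q=\dx\zeta_1$ and integrate. By \eqref{ibp} and $\dx q=-\zeta_1$, its three terms give
\begin{align*}
-\int(q_1-\delta^2\dx^2q_1)\,\dx^2q
&=\frac12\frac{d}{dt}\int\big((\dx q)^2+\delta^2(\dx^2q)^2\big)-\av{q_1}\jump{\zeta_1},\\
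-\eps\int\dx(q^2)\,\dx^2q
&=-\eps\int q\,\dx(\zeta_1^2)=-\eps\int\zeta_1^3+\eps\av{q}\jump{\zeta_1^2},\\
\int h\,\dx\zeta\,\dx\zeta_1
&=\frac12\frac{d}{dt}\int h(\dx\zeta)^2-\frac\eps2\int\zeta_1(\dx\zeta)^2,
\end{align*}
and these three expressions add up to zero. The second condition in \eqref{trans} reads $-\alpha\av{q_1}=\jump{\zeta}+\delta^2\jump{\zeta_2}+\frac\eps2\jump{\zeta^2}$. Therefore
$$
-\av{q_1}\jump{\zeta_1}=\frac1{2\alpha}\frac{d}{dt}\Big(\jump{\zeta}^2+\delta^2\jump{\zeta_1}^2\Big)
+\frac{\eps}{2\alpha}\jump{\zeta^2}\jump{\zeta_1},
$$
and \eqref{dE1} follows.
\end{proof}

\subsection{An interpolation inequality}

The energy $E_1$ controls $\delta\dx\zeta_1$ but not $\dx\zeta_1$, so \eqref{sob} does not bound $\|\zeta_1\|_\infty$ uniformly. We use instead the following variant, in which $\cK$ plays the role of $-\dx$.

\begin{lemma}\label{Linterp}
For all $f\in H^1(\cE)$, one has $\|f\|_\infty^2\le12\,\|f\|_{H^1_\delta}\,|\cK f|_\delta$.
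\end{lemma}

\begin{proof}
Let $v=\cK f$, and split $f=p+r$ with $r=\delta^2\dx v$. By \eqref{strong}, $\dx p=-v$ and $\dx r=\dx f+v$. By \eqref{Kbounds}, $\|r\|\le\delta|v|_\delta\le\|f\|$, and so $\|p\|\le2\|f\|$. Applying \eqref{sob} to each piece gives
\begin{align*}
\|p\|_\infty^2&\le4\|f\|\,|v|_\delta,\\
\|r\|_\infty^2&\le2\delta|v|_\delta\big(\|\dx f\|+|v|_\delta\big)\le2\|f\|_{H^1_\delta}\,|v|_\delta.
\end{align*}
We conclude with $\|f\|_\infty^2\le2\|p\|_\infty^2+2\|r\|_\infty^2$.
\end{proof}

\section{Proof of the main theorem}\label{Sfinal}

Consider data satisfying \eqref{H}, and let $(\zeta,q)$ be the corresponding maximal solution of \eqref{ode} on $[0,T^*)$. As long as $\inf h>0$, set
$$
N=(1+E_2)^{1/2},\qquad m=\|\zeta_1\|_\infty+\|q_1\|_\infty.
$$
By Proposition \ref{Pinit}, there is $C_0=C_0(M)$ such that
$$
(E_0+E_1)(0)\le C_0,\qquad N(0)\le C_0\Lambda.
$$
In steps a) to c), we work at a time where
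\begin{equation}\label{boot}
\inf h\ge\frac1{2M},\qquad E_0+E_1\le C_0+1,
\end{equation}
and $A\lesssim B$ means $A\le C(M)B$.

\medskip
\noindent -- {\bf a)} {\sl First order bounds.} By \eqref{boot} and $\zeta_1=-\dx q$,
$$
\|\zeta\|_{H^1}+\|q\|_{H^1}+\|\zeta_1\|_{H^1_\delta}\lesssim1.
$$
Hence $\|F\|_{H^1}\lesssim1$, and \eqref{Kbounds} gives $\|q_1\|_{H^1_\delta}\lesssim1$. Since $\delta\|u\|_\infty\le\|u\|_{H^1_\delta}$, the Leibniz rule shows that $\|au\|_{H^1_\delta}\le2\|a\|_{H^1}\|u\|_{H^1_\delta}$ for all $a,u\in H^1$. Applying this to $F_1=\zeta_1+\eps\zeta\zeta_1+2\eps qq_1$, we find
$$
\|F_1\|_{H^1_\delta}\lesssim1.
$$

\medskip
\noindent -- {\bf b)} {\sl The $L^\infty$ bound.} Since $\cK F_1=q_2$, Lemma \ref{Linterp} gives $\|F_1\|_\infty^2\lesssim N$. By \eqref{chain} and \eqref{sob},
\begin{gather*}
\|\zeta_2\|\lesssim\|\theta_2\|+\|\zeta_1\|_\infty\|\zeta_1\|\lesssim N+m,\\
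\|q_1\|_\infty^2\le2\|q_1\|\,\|\zeta_2\|\lesssim N+m,\qquad
\|\zeta_1\|_\infty\lesssim\|F_1\|_\infty+\|q_1\|_\infty.
\end{gather*}
Thus $m^2\lesssim N+m$. As $N\ge1$, this implies
\begin{equation}\label{mN}
m+m^2+\|\zeta_2\|\lesssim N.
\end{equation}

\medskip
\noindent -- {\bf c)} {\sl The differential inequalities.} By a) and b), the identities \eqref{dE1} and \eqref{dE2} give
$$
\Big|\frac{dE_1}{dt}\Big|\lesssim\eps(m+m^2),\qquad
\Big|\frac{dE_2}{dt}\Big|\lesssim\eps mN^2.
$$
Moreover, $E_0$ is constant and $\|\dt h\|_\infty\le\eps m$. By \eqref{mN}, there is therefore $C_1=C_1(M)$ such that \eqref{boot} implies
\begin{equation}\label{diff}
\|\dt h\|_\infty+\Big|\frac{d}{dt}(E_0+E_1)\Big|+\Big|\frac{d}{dt}\log N\Big|\le C_1\eps N.
\end{equation}

\medskip
\noindent -- {\bf d)} {\sl End of the proof.} Let $\tau=1/(8MC_0C_1)$, $T=\tau/(\eps\Lambda)$ and $I=[0,T]\cap[0,T^*)$. The inequalities \eqref{boot} and $N\le2C_0\Lambda$ are strict at $t=0$. Suppose that they hold on $[0,t]$ for some $t\in I$. The integral over $[0,t]$ of the right-hand side of \eqref{diff} is then at most $2C_0C_1\tau=1/(4M)\le1/4$. At time $t$ we thus have
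$$
\inf h\ge\frac3{4M},\qquad E_0+E_1\le C_0+\frac14,\qquad N\le e^{1/4}C_0\Lambda,
$$
so the three inequalities are still strict. By continuity, they hold on all of $I$.

In particular, $\|(\zeta,q)\|_\infty$ is bounded on $I$. Proposition \ref{Plocal} gives $T^*>T$ if $\eps>0$, and $T^*=\infty$ if $\eps=0$. Since $h\ge1/(2M)$, the pair $(\theta,q)$ is a solution of \eqref{systheta} in $C^1([0,T];\HH^n)$. It is unique because every solution of \eqref{systheta} yields a solution of \eqref{ode} with the same data. The bounds \eqref{unif} follow from a), \eqref{mN} and $N\le2C_0\Lambda$. This proves Theorem \ref{Tmain}, and with it Corollary \ref{Cmain}.\qed

\end{document}
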